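\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\al\alpha
\let\gm\gamma
\let\ka\kappa
\let\la\lambda
\let\La\Lambda
\let\si\sigma
\let\eps\varepsilon
\let\Om\Omega
\let\ox\otimes
\let\ge\geqslant
\let\le\leqslant
\def\C{{\mathbb C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title[Root-of-Unity Limits by Dominated Convergence]
{Root-of-Unity Limits of
\texorpdfstring{$\mathrm{\lowercase{q}}$KZ}{qKZ} Circle Integrals
by Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

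\begin{abstract}
We give a short proof of Varchenko's theorem on the limits of the
degree-one hypergeometric solutions of the trigonometric qKZ equations
as the step tends to a primitive $m$-th root of unity. One estimate
for a ratio of Pochhammer products allows us to pass to the limit under
the integral sign. The upper-triangular matrices of the theorem then
appear as the jumps of the limiting integrand across radial cuts.

The argument gives convergence on a single contractible domain that
contains all angular chambers and all inward paths between them. The
compatibility of the limits under inward continuation and under power
maps follows without calculation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Psi(z;p,q,\varkappa)$ be the $n\times n$ matrix of circle
integrals of Tarasov and Varchenko \cite[Section~5]{TV97} that solves
the trigonometric qKZ equations in degree one, all highest weights
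being $1$. Fix $\ka<-n$, $0<\mu<1/8$, and a primitive $m$th root of
unity $\zeta$, and let
\[
 p=\zeta r,\qquad q=r^{-1/(2\ka)},\qquad \varkappa=r^{-2\mu/\ka}.
\]
The main theorem of Varchenko's paper \cite[Theorem~5.1]{V26} states
that, on and near the angular chamber labelled by $\si\in S_n$,
\[
 \lim_{r\to1^-}\Psi(z;p,q,\varkappa)
 =\mc I_\si(z^m;m\ka,\mu)\,C_{m,\si}(\ka,\mu),
\]
where $\mc I_\si$ is a fundamental matrix of radial integrals for the
trigonometric KZ equations and $C_{m,\si}$ is an explicit invertible
triangular matrix. Our purpose is to prove this theorem, with all its
assertions, in a simpler way; see Theorem~\ref{thm:main}.

In \cite{V26} the contour is first shrunk to the origin, and the limit
is taken afterwards. That order leads to infinite strings of residues,
which are split modulo $m$ into Jackson integrals. Their limits require
the $q$-gamma function, a uniform form of the Jackson beta integral,
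and an endpoint analysis in three cases.

We take the limit first. The contour for the $i$th column can be chosen
independently of $r$, and it is pinched only at the points
$t^m=z_i^m$. There Lemma~\ref{lem:product} bounds the integrand by a
multiple of $|t^m-z_i^m|^{b-1}$, where $b=-1/(m\ka)>0$, so dominated
convergence applies. We then shrink the contour in the limiting
integral. The entries of $C_{m,\si}$ are read off from the jumps of
elementary powers. No residue is calculated, and no Jackson integral or
$q$-gamma function occurs. The KZ equations and the invertibility,
which are derived in \cite{V26} from \cite{MaV02} and \cite{V89}, are
checked directly. Thus the proof uses only elementary complex analysis.

The proof also gives more. The convergence is locally uniform on one
star-shaped domain $\mc O$ that contains every chamber and every inward
path of \cite[Section~6]{V26}. Hence the limit commutes with inward
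continuation, which is not asserted in \cite{V26}, and the continuation
theorem \cite[Theorem~6.1]{V26} becomes an immediate corollary.

The statement and all normalizations are due to Varchenko. Our
definition of $\mc O$ is suggested by his remark, in the proof of
\cite[Proposition~6.4]{V26}, that along inward paths the points on a
common ray are ordered by their labels. The elementary identities
\eqref{eq:log} and \eqref{eq:trace} below are also used in his paper.
For $m=1$ the limit in Lemma~\ref{lem:product} is classical; see
\cite[Section~1.3]{GR04} and \cite{K90}. Expanding the logarithm of the
product is a standard way to obtain it, and root-of-unity limits of
such products occur in \cite{IOY13}. Uniform estimates for $q\to1$, and
their use in passing from circle integrals to integrals of beta type,
were developed by Rains \cite[Sections~2 and~7]{R09}. Testing a
determinant in an asymptotic zone is likewise a familiar device;
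compare \cite{TV97}.

Section~\ref{sec:integrals} defines the two families of integrals.
Section~\ref{sec:limit} states and proves the limit theorem, and
Section~\ref{sec:cor} deduces the compatibility with inward
continuation and power maps. Appendix~\ref{app}, on which nothing else
depends, recalls how the KZ connection arises from the qKZ connection.

\section{Hypergeometric integrals for the
\texorpdfstring{$\mathrm{\lowercase{q}}$KZ}{qKZ} and KZ equations}
\label{sec:integrals}

\subsection{Parameters and angular chambers}

Fix integers $n\ge2$ and $m\ge1$, a primitive $m$th root of unity
$\zeta$, and real numbers $\ka<-n$ and $0<\mu<1/8$. For $0<r<1$ put
\begin{equation}\label{eq:scaling}
 p=\zeta r,\qquad q=r^\beta,\qquad \varkappa=q^{4\mu},
 \qquad\text{where}\quad
 \beta=-\frac1{2\ka}\in\Bigl(0,\frac1{2n}\Bigr).
\end{equation}
We also use
\[
 \la=\frac1{m\ka},\qquad b=-\la=\frac{2\beta}m,\qquad
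 \al=\Bigl(\frac n2-2\mu\Bigr)\la,\qquad d_i=\frac n2-i+1-2\mu .
\]
Since $0<|d_i|<n/2$ for $i=1,\ldots,n$, we have
\begin{equation}\label{eq:ineq}
 0<b<1,\qquad \al>-1,\qquad 0<|d_i\la|<1 .
\end{equation}

Write
\[
 z_a=e^{L_a/m},\qquad Z_a=z_a^m=e^{L_a},\qquad 0<\Imm L_a<2\pi,
 \qquad a=1,\ldots,n.
\]
Among these configurations $z$, consider the open set
\begin{equation}\label{eq:domain}
 \mc O=\{z:\ L_a-L_j\notin[0,\infty)\ \text{ for all }a<j\}.
\end{equation}
The condition means that, whenever several points $Z_a$ lie on one ray
from the origin, their moduli increase strictly with their labels. In
the coordinates $L$, the set $\mc O$ is star-shaped about the point
$L_a=a+\pi\ii$, because $\C\setminus[0,\infty)$ is star-shaped about
every negative number. In particular, $\mc O$ is connected.

For $\si\in S_n$ let
\[
 \mc O_\si=\{z:\ \Imm L_{\si(1)}<\cdots<\Imm L_{\si(n)}\}\subset\mc O .
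\]
This is an open neighborhood of the \emph{angular chamber}
\[
 \mc D_{m,\si}=\{z\in\mc O_\si:\ |z_1|=\cdots=|z_n|=1\}.
\]
For $j\ne a$ put $\eps^\si_{ja}=1$ if $\si^{-1}(j)<\si^{-1}(a)$, and
$\eps^\si_{ja}=-1$ otherwise.

We set $Z_a^c=e^{cL_a}$. On the segment $u=sZ_j$, $0<s<1$, we set
$\log u=L_j+\log s$ and $u^\al=e^{\al\log u}$. All other powers are
defined by the principal logarithm $\Log$.

\subsection{The circle integrals}

Let $v_1,\ldots,v_n$ be the standard basis of $\C^n$. With
$(x;p)_\infty=\prod_{s\ge0}(1-p^sx)$ and
$\theta(x)=(x;p)_\infty(p/x;p)_\infty(p;p)_\infty$, define
\begin{align*}
 \Phi&=\prod_{a=1}^n
   \frac{(q^{-1}t/z_a;p)_\infty}{(qt/z_a;p)_\infty},\qquad
 w_k=\frac t{t-qz_k}\prod_{a<k}\frac{qt-z_a}{t-qz_a},\\
 W_i&=\frac{\theta(\varkappa^{-1}q^{n+1-2i}t/z_i)}{\theta(q^{-1}t/z_i)}
   \prod_{a<i}\frac{\theta(qt/z_a)}{\theta(q^{-1}t/z_a)},\\
 Y_i&=\frac{\theta(\varkappa^{-1}q^{n+1-2i}z_i)}{\theta(z_i)}
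   \prod_{a<i}\frac{\theta(qz_a)}{\theta(z_a)}
   \prod_{a>i}\frac{\theta(q^{-1}z_a)}{\theta(z_a)} .
\end{align*}
For $z$ in an angular chamber, the matrix $\Psi=\Psi(z;p,q,\varkappa)$
has the entries
\begin{equation}\label{eq:Psi}
 \Psi_{ki}=\frac{Y_i}{2\pi\ii}\oint_{|t|=1}\Phi\,W_i\,w_k\,\frac{dt}t .
\end{equation}
All closed contours run counterclockwise. For other $z$ the matrix is
defined by continuation, the contour being moved so that no pole
crosses it. These are the conventions of \cite[Section~3]{V26}. We
shall not need the fact that the columns of $\Psi$ solve the qKZ
equations.

\subsection{The radial integrals and the KZ equations}

On a tensor product of $\mathfrak{sl}_2$ Verma modules with highest
weights $\La_1,\ldots,\La_n$, the normalized KZ Hamiltonians are
\begin{equation}\label{eq:H}
 \begin{aligned}
 H_i(Z;\mu)&=\mu(\mathbf h_i-\La_i)+\sum_{k\ne i}\Om^{(i,k)}(Z_i/Z_k),\\
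 \Om^{(i,k)}(x)&=\frac1{x-1}\Bigl(x\,\mathbf e_i\mathbf f_k
   +\mathbf f_i\mathbf e_k
   +\frac{x+1}4(\mathbf h_i\mathbf h_k-\La_i\La_k)\Bigr),
 \end{aligned}
\end{equation}
where $\mathbf e_i,\mathbf f_i,\mathbf h_i$ are the standard generators
acting in the $i$th factor. A function $G$ is flat for the connection
\[
 \nabla_m(\ka,\mu)=\mathrm d-\frac1\ka\sum_{i=1}^n
 H_i(z^m;\mu)\frac{\mathrm dz_i}{z_i}
\]
exactly when it solves the KZ equations in $Z$ with parameter $m\ka$:
\begin{equation}\label{eq:KZ}
 Z_i\,\partial G/\partial Z_i=\la H_iG,\qquad i=1,\ldots,n .
\end{equation}
Outside the appendix, all $\La_i$ equal $1$, and $v_k$ is identified
with the image of the highest vector under $\mathbf f_k$. For
$G=\sum_kG_kv_k$, formula \eqref{eq:H} and the relation
$\Om^{(i,k)}(x)=-\Om^{(k,i)}(1/x)$ give
\begin{equation}\label{eq:H1}
 (H_iG)_k=\frac{Z_iG_i-\frac12(Z_i+Z_k)G_k}{Z_i-Z_k}\quad(k\ne i),
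 \qquad \sum_{i=1}^nH_iG=-2\mu G .
\end{equation}

For $z\in\mc O_\si$, let $\mc I_\si=\mc I_\si(Z;m\ka,\mu)$ be the
matrix with columns
\begin{equation}\label{eq:I}
 I_j^\si=\int_0^{Z_j}U(u)\sum_{k=1}^n\frac{v_k\,du}{u-Z_k},\qquad
 U(u)=u^\al\prod_{a=1}^nZ_a^{b/2}\Bigl(1-\frac u{Z_a}\Bigr)^b,
\end{equation}
the path being the segment $u=sZ_j$. By \eqref{eq:ineq} these integrals
converge and are holomorphic on $\mc O_\si$. Near $\mc D_{m,\si}$ they
are the loaded radial integrals of \cite[Section~5.1]{V26}. The next
lemma is a known special case of \cite{MaV02}; we include the
verification.

\begin{lem}[KZ equations]\label{lem:KZ}
Each $I_j^\si$ satisfies \eqref{eq:KZ}.
\end{lem}

\begin{proof}
Put $f_k=U/(u-Z_k)$. For $k\ne i$, partial fractions give
\[
 Z_i\frac{\partial f_k}{\partial Z_i}
 =\la\Bigl(\frac u{u-Z_i}-\frac12\Bigr)f_k
 =\la\,\frac{Z_if_i-\frac12(Z_i+Z_k)f_k}{Z_i-Z_k}.
\]
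Integrating and using \eqref{eq:H1}, we obtain the $k$th component of
the $i$th equation. If $i=j$, the motion of the segment adds the
integral of $\partial_u(uf_k)$; this is zero, since $uf_k$ vanishes at
$0$ and at $Z_j$. Next, $I_j^\si$ is homogeneous in $Z$ of degree
$\al+nb/2=-2\mu\la$. By \eqref{eq:H1} the sum of the $n$ equations
therefore holds, and this supplies the components with $k=i$.
\end{proof}

\section{Limits of the circle integrals}\label{sec:limit}

\subsection{The main theorem}

\begin{thm}[Limit in all angular chambers]\label{thm:main}
For each $0<r<1$ the matrix $\Psi$ is holomorphic on $\mc O$. As
$r\to1^-$, it converges uniformly on compact subsets of $\mc O$ to an
everywhere invertible matrix $B$ whose columns are flat sections of
$\nabla_m(\ka,\mu)$. For every $\si\in S_n$ and $z\in\mc O_\si$,
\begin{equation}\label{eq:main}
 \boxed{\quad B(z)=\mc I_\si(Z;m\ka,\mu)\,C_{m,\si}(\ka,\mu),\quad}
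\end{equation}
where $C_{m,\si}$ has the entries
\begin{equation}\label{eq:C}
 c_{ji}=
 \begin{cases}
 \displaystyle\frac{\sin(\pi\la)}\pi
 \exp\Bigl[\pi\ii\la\Bigl(2\mu+d_i\eps^\si_{ji}
   +\sum_{a<i,\ a\ne j}\eps^\si_{ja}\Bigr)\Bigr],&j<i,\\[14pt]
 \displaystyle\frac{\sin(\pi d_i\la)}\pi
 \exp\Bigl[\pi\ii\la\Bigl(2\mu+\sum_{a<i}\eps^\si_{ia}\Bigr)\Bigr],
   &j=i,\\[12pt]
 0,&j>i.
 \end{cases}
\end{equation}
Both $\mc I_\si$ and $C_{m,\si}$ are invertible, and
$C_{m,\si}(\ka,\mu)=C_{1,\si}(m\ka,\mu)$.
\end{thm}

Restricted to $\mc D_{m,\si}$ and its small complex neighborhoods, this
is \cite[Theorem~5.1]{V26}. The proof occupies the rest of the section.

\subsection{A product estimate}

For real $A,A'\in[-n,n]$ put
\[
 E_{A,A'}(x)=\frac{(pq^Ax;p)_\infty}{(pq^{A'}x;p)_\infty}.
\]
By \eqref{eq:scaling}, both $|pq^A|$ and $|pq^{A'}|$ are less than
$r^{1/2}$. Since $p^m>0$, all zeros and poles of $E_{A,A'}$ satisfy
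$x^m\in(1,\infty)$. The letter $M$ will denote various constants
independent of $r$.

\begin{lem}[Product estimate]\label{lem:product}
Let $c=(A'-A)b/2$. Then
\begin{equation}\label{eq:bound}
 |E_{A,A'}(x)|\le M\,|1-q^mx^m|^c\qquad\text{for }|x|\le1,
\end{equation}
and $E_{A,A'}(x)\to(1-x^m)^c$ as $r\to1^-$, locally uniformly on the
domain $S=\{x\in\C:\ x^m\notin[1,\infty)\}$.
\end{lem}

\begin{proof}
We use $\log(y;p)_\infty=-\sum_{k\ge1}y^k/(k(1-p^k))$ for $|y|<1$.
Since $mc=\beta(A'-A)$, for $|x|\le1$ we get
\[
 E_{A,A'}(x)=(1-q^mx^m)^c\,e^{g(x)},\qquad
 g(x)=\sum_{k\ge1}\varphi_{\zeta^k}(r^k)\,\frac{x^k}k,
\]
where, for $\omega^m=1$ and with the Kronecker symbol
$\delta_{\omega,1}$,
\[
 \varphi_\omega(y)=\frac{\omega y\,(y^{\beta A'}-y^{\beta A})}{1-\omega y}
 +\delta_{\omega,1}\,\beta(A'-A)\,y^\beta .
\]
Each of these $m$ functions extends smoothly to $(0,1]$ and vanishes at
$y=1$; for $\omega=1$ the two terms cancel there. Each is $O(y^\beta)$
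as $y\to0$, because $1-n\beta>\beta$. Hence
$|\varphi_\omega(y)|\le M(1-y)y^\beta$ on $(0,1]$. As
$1-r^k\le k(1-r)$, it follows that
\[
 |g(x)|\le M(1-r)\sum_{k\ge1}q^k|x|^k\le M\,\frac{1-r}{1-q|x|}.
\]
We have $1-q\ge\beta(1-r)$, so $g$ is bounded on the closed disk
uniformly in $r$. This proves \eqref{eq:bound}. The same inequality for
$g$ gives the limit for $|x|<1$.

On a compact subset of $S$, the numbers $1-\omega yx$ with $\omega^m=1$
and $0\le y\le1$ are bounded away from zero. There, for $r\ge1/2$ and
$s\ge1$,
\[
 \left|\frac{1-p^sq^Ax}{1-p^sq^{A'}x}-1\right|\le M(1-r)r^s,
\]
and so $|E_{A,A'}|\le e^M$. The domain $S$ is star-shaped about $0$,
and Vitali's theorem extends the convergence from the disk to $S$.
\end{proof}

\subsection{The limit under the integral sign}

Fix a column $i$, and put
\[
 (A_a,\gm_a)=
 \begin{cases}
 (1,\ \la),&a<i,\\
 (2d_i-1,\ d_i\la),&a=i,\\
 (-1,\ 0),&a>i.
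 \end{cases}
\]
Thus $|A_a|\le n$, $\gm_a=-(1+A_a)b/2$, and $\sum_a\gm_a=\al$. With
$x_a=t/z_a$ and $\varkappa=q^{4\mu}$, the definitions of $W_i$ and
$Y_i$ become
\begin{equation}\label{eq:WY}
 W_i=\prod_{a=1}^n\frac{\theta(q^{A_a}x_a)}{\theta(q^{-1}x_a)},\qquad
 Y_i=\prod_{a=1}^n\frac{\theta(q^{A_a}z_a)}{\theta(z_a)} .
\end{equation}
Define
\begin{equation}\label{eq:F}
 F_i(u)=\prod_{a=1}^n\Bigl(1-\frac u{Z_a}\Bigr)^{b+\gm_a}
 \Bigl(1-\frac{Z_a}u\Bigr)^{-\gm_a}.
\end{equation}
Factors with exponent zero are omitted. These are the first factor for
$a<i$ and the second for $a>i$.

Let $\Gamma$ be a closed curve in the $u$-plane on which $|u|$ is a
smooth positive function of $\arg u$. Call $\Gamma$ \emph{admissible}
for $z$ if it coincides with the circle $|u|=|Z_i|$ near $Z_i$, has the
points $Z_a$ with $a<i$ strictly inside, and has those with $a>i$
strictly outside. By \eqref{eq:domain}, these requirements are
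compatible on each ray, so an admissible curve exists for every
$z\in\mc O$.

We record two identities:
\begin{align}
 \Log(1-y)-\Log(1-1/y)&=\Log(-y),\qquad y\notin[0,\infty),
 \label{eq:log}\\
 \sum_{t^m=u}\frac t{t-y}&=\frac{mu}{u-y^m}.\label{eq:trace}
\end{align}
The two sides of \eqref{eq:log} are holomorphic logarithms of $-y$ that
agree at $y=-1$. To obtain \eqref{eq:trace}, expand in powers of $y$.

\begin{prop}[The limiting contour integral]\label{prop:contour}
The entries $\Psi_{ki}$ are holomorphic on $\mc O$ and converge there,
locally uniformly as $r\to1^-$, to
\begin{equation}\label{eq:B}
 \boxed{\quad
 B_{ki}=J_{ki}\prod_{a=1}^n(-Z_a)^{\gm_a+b/2},\qquad
 J_{ki}=\frac1{2\pi\ii}\oint_\Gamma\frac{F_i(u)\,du}{u-Z_k},\quad}
\end{equation}
where $\Gamma$ is any curve admissible for $z$.
\end{prop}

\begin{proof}
\emph{The adjusting factor.}
On $\mc O$ we have $Z_a\notin[0,\infty)$. Hence $Y_i$ is holomorphic,
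and Lemma~\ref{lem:product} and \eqref{eq:log} give, locally uniformly,
\[
 \frac{\theta(q^{A_a}z_a)}{\theta(z_a)}
 =\frac{1-q^{A_a}z_a}{1-z_a}\,E_{A_a,0}(z_a)\,E_{-A_a,0}(1/z_a)
 \longrightarrow(-Z_a)^{-A_ab/2}.
\]
Since $-A_ab/2=\gm_a+b/2$, the function $Y_i$ tends to the product in
\eqref{eq:B}.

\medskip\noindent\emph{The contour.}
Insert the product formula for $\theta$ in \eqref{eq:WY}. The numerator
of $\Phi$ cancels, leaving
\begin{equation}\label{eq:integrand}
 \Phi W_iw_k=\rho_k\prod_{a=1}^nE_{A_a,1}(x_a)\,E_{-A_a,1}(1/x_a),
 \qquad
 \rho_k=w_k\prod_{a=1}^n\frac{1-q^{A_a}x_a}{1-qx_a}.
\end{equation}
For $a<i$ we have $E_{A_a,1}=1$, and the denominator $1-qx_a$ cancels.
For $a>i$ we have $E_{-A_a,1}=1$, and the factor $1-q^{-1}x_a$ cancels
the denominator $t-qz_a$ of $w_k$, if present. Thus every pole in
$\C^\times$ satisfies
\[
 t^m\in(0,1)\,Z_a\ \text{ with }a\le i,\qquad\text{or}\qquad
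 t^m\in(1,\infty)\,Z_a\ \text{ with }a\ge i .
\]
If $\Gamma$ is admissible, then for every $r$ the closed curve
$\widetilde\Gamma=\{t:t^m\in\Gamma\}$ has the poles of the first kind
inside and those of the second kind outside. The unit circle has the
same property when $z$ is in an angular chamber. By Cauchy's theorem,
the integral over $\widetilde\Gamma$ does not depend on $\Gamma$, and
on the chambers it equals the integral in \eqref{eq:Psi}.

If $\Gamma^0$ is admissible for $z^0\in\mc O$, then
$\Gamma=(Z_i/Z_i^0)\,\Gamma^0$ is admissible for all $z$ in a small
compact neighborhood $\mc K$ of $z^0$. In the variable $x=x_i$, the
contour $\widetilde\Gamma$ then depends neither on $z\in\mc K$ nor on
$r$. Integration over $\widetilde\Gamma$ therefore continues
$\Psi_{ki}$ holomorphically to $\mc O$.

\medskip\noindent\emph{Dominated convergence.}
Let $z\in\mc K$ and $t\in\widetilde\Gamma$. By admissibility,
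$1/x_a\in S$ for $a<i$ and $x_a\in S$ for $a>i$. Also $x^{\pm1}\in S$
unless $x^m=1$. By Lemma~\ref{lem:product} and \eqref{eq:integrand},
\[
 \Phi W_iw_k\longrightarrow F_i(t^m)\,\frac t{t-z_k},
\]
uniformly in $z$ and $t$ outside any fixed small arcs around the $m$
points $x^m=1$.

On these arcs, the factors in \eqref{eq:integrand} that involve $x_a$
with $a\ne i$ are uniformly bounded for $r$ near $1$. Moreover $|x|=1$,
so that
\[
 |x-q|=|1-qx|\ge1-q,\qquad
 |1-q^{A_i}x|\le|1-qx|+|q-q^{A_i}|\le M|1-qx| .
\]
Consequently $|\rho_k|\le M/|1-qx|\le mM/|1-q^mx^m|$. Apply
\eqref{eq:bound} to $E_{A_i,1}(x)$ and to $E_{-A_i,1}(1/x)$, where
$1/x=\bar x$. The two exponents add up to $b$, and we obtain
\[
 |\Phi W_iw_k|\le M\,|1-q^mx^m|^{b-1}\le2M\,|1-x^m|^{b-1}.
\]
The last step uses $0<b<1$ and $|1-x^m|\le2|1-q^mx^m|$. Thus arcs of
length $\epsilon$ contribute $O(\epsilon^b)$, uniformly in $r$ and $z$,
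and the integrals converge uniformly on $\mc K$ to
$\oint_{\widetilde\Gamma}F_i(t^m)\,dt/(t-z_k)$. Finally, put $u=t^m$,
so that $dt/t=du/(mu)$. By \eqref{eq:trace} this integral equals
$2\pi\ii\,J_{ki}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Holomorphy and convergence are given by
Proposition~\ref{prop:contour}.

\medskip\noindent\emph{The coefficients.}
Let $z\in\mc O_\si$. Inside $\Gamma$, the function $F_i(u)/(u-Z_k)$ is
holomorphic off the segments $[0,Z_j]$, $j\le i$. It is $O(|u|^\al)$ at
$0$ and $O(|u-Z_j|^{b-1})$ at $Z_j$. By \eqref{eq:ineq}, the integrals
over small circular arcs around these points tend to zero. We may
therefore shrink $\Gamma$ onto the two banks of the segments.

Off the rays through the points $Z_a$, identity \eqref{eq:log} gives
\[
 F_i(u)=\prod_{a=1}^n(1-u/Z_a)^b\,(-u/Z_a)^{\gm_a}.
\]
On the banks of $(0,Z_j)$ we have
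\[
 \Log(-u/Z_a)=\log u-L_a+
 \begin{cases}\pi\ii\,\eps^\si_{ja},&a\ne j,\\ \pm\pi\ii,&a=j,\end{cases}
\]
with the upper sign on the bank traversed from $0$ to $Z_j$. Also
$\Log(-Z_a)=L_a-\pi\ii$, while $\sum_a\gm_a=\al$ and
$\sum_a(\gm_a+b/2)=-2\mu\la$. Hence, on the two banks,
\[
 F_i(u)\prod_{a=1}^n(-Z_a)^{\gm_a+b/2}
 =e^{\pm\pi\ii\gm_j}
 \exp\Bigl[\pi\ii\Bigl(2\mu\la+\sum_{a\ne j}\gm_a\eps^\si_{ja}\Bigr)\Bigr]
 \,U(u).
\]
Subtract these two values and divide by $2\pi\ii$. We find that the
$i$th column of $B$ is $\sum_jc_{ji}I_j^\si$, where
\[
 c_{ji}=\frac{\sin(\pi\gm_j)}\pi
 \exp\Bigl[\pi\ii\Bigl(2\mu\la+\sum_{a\ne j}\gm_a\eps^\si_{ja}\Bigr)\Bigr].
\]
The three values of $\gm_j$ give the three lines of \eqref{eq:C}. This
proves \eqref{eq:main}. Since $m$ and $\ka$ enter only through $\la$,
we have $C_{m,\si}(\ka,\mu)=C_{1,\si}(m\ka,\mu)$.

\medskip\noindent\emph{Flatness and invertibility.}
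By \eqref{eq:main} and Lemma~\ref{lem:KZ}, the columns of $B$ are flat
on $\mc O_\si$. They are then flat on the connected domain $\mc O$,
where $\nabla_m$ has no singularities. By Liouville's formula, $\det B$
vanishes either everywhere on $\mc O$ or nowhere. So it suffices to
find one point at which $\det(J_{ki})\ne0$.

Take $L_a=aT+\pi\ii$ with $T\to+\infty$. For the $i$th column the
circle $u=Z_iy$, $|y|=1$, is admissible. On it, the factors of
\eqref{eq:F} with $a\ne i$ tend uniformly to $1$, and
$du/(u-Z_k)=dy/(y-e^{(k-i)T})$. Thus each $J_{ki}$ has a finite limit,
which is zero for $k>i$. For $k=i$, shrinking the circle onto $[0,1]$
as above, we get
\[
 \begin{aligned}
 \lim_{T\to+\infty}J_{ii}
 &=\frac1{2\pi\ii}\oint_{|y|=1}(1-y)^b(-y)^{d_i\la}\frac{dy}{y-1}\\
 &=-\frac{\sin(\pi d_i\la)}\pi\int_0^1s^{d_i\la}(1-s)^{b-1}\,ds .
 \end{aligned}
\]
This is nonzero by \eqref{eq:ineq}. Hence $\det(J_{ki})\ne0$ for large
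$T$, and $B$ is invertible on all of $\mc O$. By \eqref{eq:main}, so
are $\mc I_\si$ and $C_{m,\si}$.
\end{proof}

\begin{example}[$n=2$]
Here $(\gm_1,\gm_2)$ equals $((1-2\mu)\la,\,0)$ for the first column
and $(\la,\,-2\mu\la)$ for the second. With $\eps=\eps^\si_{12}$,
\[
 C_{m,\si}=\frac{e^{2\pi\ii\mu\la}}\pi
 \begin{pmatrix}
 \sin(\pi(1-2\mu)\la)&e^{-2\pi\ii\mu\la\eps}\sin(\pi\la)\\[3pt]
 0&-e^{-\pi\ii\la\eps}\sin(2\pi\mu\la)
 \end{pmatrix}.
\]
\end{example}

\section{Inward continuation and power maps}\label{sec:cor}

Let $B_\si$ be the germ of $B$ along $\mc D_{m,\si}$. Suppose that
$a<j$ and that $z_a$ immediately precedes $z_j$ in the angular order.
The \emph{inward exchange} of \cite[Section~6.2]{V26} is the path
$L_a=L_j+\xi$, where $\xi$ runs over the left half of a small circle
$|\xi|=\eta$ from $-\ii\eta$ to $\ii\eta$, the other points being
fixed. Let $X$ be the union of the angular chambers and such paths.
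The permutations reached from $\si$ by chains of inward exchanges are
those above $\si$ in the right weak Bruhat order.

\begin{cor}[{Inward continuation, \cite[Theorem~6.1]{V26}}]
Continuation along any path in $X$ from $\mc D_{m,\si}$ to
$\mc D_{m,\tau}$ takes $B_\si$ to $B_\tau$. The matrices $B_\si$ thus
form one flat frame on $X$.
\end{cor}

\begin{proof}
During an exchange, two points lie on a common ray only when
$\xi=-\eta$, and then $L_a-L_j<0$. Hence $X\subset\mc O$, and all the
$B_\si$ are germs of the single holomorphic matrix $B$ on $\mc O$.
\end{proof}

Write $B_m(z;\ka,\mu)$ for $B$ when the parameters vary.

\begin{cor}[{Power maps, cf.\ \cite[Section~7.3]{V26}}]
The matrix $B_m$ does not depend on $\zeta$, and on all of $\mc O$
\[
 B_m(z;\ka,\mu)=B_1(z^m;m\ka,\mu).
\]
\end{cor}

\begin{proof}
Formula \eqref{eq:B} involves only $Z$, $\la$, and $\mu$.
\end{proof}

\appendix
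\section{The limit of the connection}\label{app}

For completeness we recall \cite[Theorem~2.1]{V26}. The argument given
there is already short, and we only condense it.

In this appendix $\La_1,\ldots,\La_n,\mu\in\C$ and $\ka\in\C^\times$
are arbitrary. Quantum and classical Verma modules are identified
through their monomial bases. On a product of two of them, the
$R$-matrix $R(x;q)$ preserves degree, is rational in $x$, fixes the
highest vector, and satisfies $RX_1=X_1'R$ and $RX_2=X_2'R$, where
\[
 \begin{aligned}
 X_1&=\mathbf f_1+q^{\mathbf h_1}\mathbf f_2,&\qquad
 X_1'&=\mathbf f_1q^{\mathbf h_2}+\mathbf f_2,\\
 X_2&=\mathbf f_1q^{\mathbf h_2}+x\mathbf f_2,&
 X_2'&=\mathbf f_1+xq^{\mathbf h_1}\mathbf f_2 .
 \end{aligned}
\]
The qKZ operators are
\[
 \begin{aligned}
 K_i(z)={}&R^{(i,i-1)}(pz_i/z_{i-1})\cdots R^{(i,1)}(pz_i/z_1)\,
 \varkappa^{(\La_i-\mathbf h_i)/2}\\
 &\times R^{(i,n)}(z_i/z_n)\cdots R^{(i,i+1)}(z_i/z_{i+1}).
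 \end{aligned}
\]
The $m$-step transport $\widetilde K_i^{(m)}(z)$ is the product of the
operators $K_i(\ldots,p^sz_i,\ldots)$ for $s=m-1,\ldots,0$, in this
order.

\begin{thm}[Varchenko]
Let $p,q,\varkappa$ be holomorphic in $\delta$ and congruent, modulo
$\delta^2$, to $\zeta(1+\delta)$, $1-\delta/(2\ka)$, and
$1-2\mu\delta/\ka$, respectively. If $z_1^m,\ldots,z_n^m$ are nonzero
and distinct, then in each degree
\[
 \widetilde K_i^{(m)}(z)=\id+\frac{m\delta}\ka H_i(z^m;\mu)+O(\delta^2).
\]
The first-order part of the $m$-step equations is therefore
$\nabla_m(\ka,\mu)$, which is the pullback of $\nabla_1(m\ka,\mu)$
under $z\mapsto z^m$.
\end{thm}

\begin{proof}
For $\Om=\Om^{(1,2)}(x)$, the $\mathfrak{sl}_2$ relations give
\[
 2[\Om,\mathbf f_1+\mathbf f_2]
   =\mathbf h_1\mathbf f_2-\mathbf f_1\mathbf h_2,\qquad
 2[\Om,\mathbf f_1+x\mathbf f_2]
   =\mathbf f_1\mathbf h_2-x\,\mathbf h_1\mathbf f_2 .
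\]
So $\id-2(q-1)\Om$ satisfies the relations of $R$ modulo $(q-1)^2$, and
it fixes the highest vector. At $q=1$ and $x=x_0\ne1$, the map
$(\xi_1,\xi_2)\mapsto X_1\xi_1+X_2\xi_2$ sends pairs of vectors of
degree $N$ onto degree $N+1$. It therefore has a holomorphic right
inverse near $(x_0,1)$. Induction on $N$ shows that $R$ is holomorphic
there and equals $\id-2(q-1)\Om+O((q-1)^2)$.

Now add the first-order terms of all factors of
$\widetilde K_i^{(m)}$. The twists contribute
$(m\delta/\ka)\,\mu(\mathbf h_i-\La_i)$, and each $k\ne i$ contributes
$(\delta/\ka)\sum_{s=0}^{m-1}\Om^{(i,k)}(\zeta^sz_i/z_k)$. As
$\Om^{(i,k)}(x)$ is an affine function of $x/(x-1)$, this sum equals
$m\,\Om^{(i,k)}(z_i^m/z_k^m)$ by \eqref{eq:trace}. The last assertion
follows from $p^m=1+m\delta+O(\delta^2)$ and
$\mathrm dZ_i/Z_i=m\,\mathrm dz_i/z_i$.
\end{proof}

\end{document}
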